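\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notation}[thm]{Notation}

\def\prf{\smallskip\noindent{\it Proof}. }
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\aut{{\rm Aut}}
\def\gal{{\rm Gal}}
\def\cd{{\rm cd}}
\def\vcd{{\rm vcd}}
\def\ch{{\rm char}}
\def\zee{{\mathbb Z}}
\def\rat{{\mathbb Q}}
\def\calo{{\mathcal O}}
\def\calm{{\mathfrak m}}
\def\calg{{\mathcal G}}
\def\si{\sigma}

\begin{document}

\title{Normal subgroups of absolute Galois groups and Henselian valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a field has a non-trivial Henselian valuation as soon as its
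absolute Galois group has virtual $p$-cohomological dimension at least $2$
and a non-trivial normal subgroup of order prime to $p$. This extends the
Galois characterisation of Henselianity from tame to wild ramification. It
also determines which direct products are absolute Galois groups of
non-Henselian fields. We give applications to $\aut(\acl(A)/A)$ in bounded
fields, and to centralisers.
\end{abstract}

\section*{Introduction}

Which normal subgroups can the absolute Galois group $G(K)$ of a field $K$
have, if no Henselian valuation accounts for them? This question arises in
the model theory of fields. Let $A$ be a definably closed subfield of a
bounded field $F$, containing an elementary substructure. Beyarslan and
Chatzidakis \cite{BC}, continuing \cite{BH}, show that $G(A)$ is the direct
product of $G(F)$ and $\aut(\acl(A)/A)$. When some prime divides the orders
of both factors, a theorem of Koenigsmann \cite{K3} gives a Henselian
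valuation on $A$, and this valuation controls the second factor. When the
orders are coprime, that theorem does not apply.

Koenigsmann's Galois characterisation of Henselianity (\cite{K2}; see
\cite{GKS} for a recent account) has a similar limitation. It starts from an
abelian normal subgroup of a Sylow subgroup, and so it recognises tame
ramification, but not wild ramification. We give a criterion which involves
no abelian subgroup. Call a field {\em Henselian} if it has a non-trivial
Henselian valuation, and put $\vcd_p(K)=\cd_p\,G(K(\sqrt{-1}))$. Our main
results are the following.\\[0.1in]
{\bf Theorem \ref{main}}. {\em Let $K$ be a field and $p$ a prime with
$\vcd_p(K)\geq 2$. If $G(K)$ has a non-trivial closed normal subgroup of
order prime to $p$, then $K$ has a non-trivial Henselian valuation whose
residue characteristic is not $p$.}\\[0.1in]
{\bf Theorem \ref{char}} (in part). {\em Assume that $\vcd_p(K)\geq2$ for at
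least two primes $p$. The following are equivalent: $K$ has a Henselian
valuation with non-trivial inertia group; every field with absolute Galois
group $G(K)$ is Henselian; $G(K)$ has a non-trivial pronilpotent closed normal
subgroup.}\\[0.1in]
{\bf Theorem \ref{prod}} (in part). {\em The direct product of two
non-trivial profinite groups is the absolute Galois group of a non-Henselian
field if and only if both groups are projective and their orders are
coprime.}\\[0.1in]
Theorem \ref{char} also covers all fields of positive characteristic whose
absolute Galois group is not projective. The result on products rests on
Theorem \ref{cent}: if $K$ is not Henselian and $G(K)$ is not virtually
projective, then every non-trivial normal subgroup of $G(K)$ has trivial
centraliser. We deduce a description of $\aut(\acl(A)/A)$ with no assumption
on the primes dividing its order (\ref{geom}), and one of the centraliser of
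an element in any absolute Galois group (\ref{centraliser}).

The main difficulty is to find a valuation at all. For algebraic extensions
of $\rat$ one can use the Hasse principle, as Neukirch \cite{N} and Pop
\cite{P} did. For general fields, valuations have been obtained from rigid
elements and commuting pairs (\cite{W}, \cite{AEJ}, \cite{K1}, \cite{EK},
\cite{BT}), and from multiplicative subgroups of finite index (\cite{RSS},
\cite{ERS}). We use an elementary construction (\ref{val}) which requires
neither rigidity nor finite index. Its input is an identity between symbols
(\ref{symbol}). Once the valuation is found, we show that it is Henselian by
an approximation argument of the kind used in \cite{N}, \cite{P}, \cite{E}
and \cite{K1}.

\section{The results}

\begin{notation}
Let $K$ be a field, $K^s$ its separable closure, and $G(K)=\gal(K^s/K)$. The
letters $p$ and $q$ denote primes, and $K^{\times p}$ is the group of
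non-zero $p$-th powers. Subgroups of profinite groups are always closed. We
say that $p$ divides $\#G$ if the Sylow $p$-subgroups of $G$ are non-trivial.
A valuation $v$ on $K$ has valuation ring $\calo_v$, maximal ideal $\calm_v$,
value group $vK$ and residue field $Kv$.

Recall that a profinite group $G$ is projective if and only if
$\cd_p\,G\leq1$ for all $p$, that is, if and only if its Sylow subgroups are
free pro-$p$ groups. We say that $G(K)$ is {\em virtually projective} if
$\vcd_p(K)\leq1$ for all $p$.
\end{notation}

\begin{defns}\label{period}
Let $H$ be a subgroup of $K^\times$. Let $\Gamma$ be the multiplicative or
the additive group of $K$, with law $*$ and neutral element $e$ (so $e=1$ or
$e=0$), and let $M$ be a subgroup of $\Gamma$.
\begin{enumerate}
\item An element $\gamma\in M$ is a {\em period of $(M,H)$} if
$$\frac{\gamma*a-e}{a-e}\in H\qquad\hbox{for all }a\in\Gamma\setminus M,$$
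and if moreover $\gamma\in H$ in the multiplicative case. The displayed
condition says that the function $a\mapsto(a-e)H$ on $\Gamma\setminus M$ is
invariant under $\gamma$. Hence the periods form a subgroup of $M$.
\item We denote by $S(H)$ the group of periods of $(H,H)$, for
$\Gamma=K^\times$. Thus
$$S(H)=\{\kappa\in H\mid (\kappa x-1)/(x-1)\in H\hbox{ for all }
x\in K^\times\setminus H\}.$$
\end{enumerate}
\end{defns}

\begin{para}{\bf Known results on valuations and Galois groups.}\\
The following facts will be used throughout.\\[0.05in]
{\bf Fact 1} (Artin and Schreier; Serre \cite{S1}, \cite{S2}). {\em A
non-trivial element of finite order of $G(K)$ is an involution and generates
its own centraliser. Such elements exist if and only if $K$ is formally real.
A torsion-free profinite group has the same $\cd_p$ as its open subgroups. If
$\ch(K)=p$, then $\cd_p\,G(K)\leq1$.}\\
In particular $\vcd_p(K)$ depends only on the group $G(K)$, and
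$\vcd_p(K)\geq2$ implies $\ch(K)\neq p$. If $G(K)$ is torsion-free, then
$\vcd_p(K)=\cd_p\,G(K)$.\\[0.05in]
{\bf Fact 2} (\cite{EP}, \S4.4). {\em {\rm (a)} Every field $K$ has a
canonical Henselian valuation $v_K$, whose residue field is separably closed
or not Henselian. It is non-trivial if $K$ is Henselian and not separably
closed.\\
{\rm (b)} If $L/K$ is Galois, and $L$ is Henselian and not separably closed,
then $K$ is Henselian.\\
{\rm (c)} On a field which is not separably closed, two non-trivial Henselian
valuations have a common non-trivial coarsening.}\\[0.05in]
{\bf Fact 3} (\cite{EP}, Chapter 5). {\em Let $v$ be a Henselian valuation on
$K$, of residue characteristic $\ell$. Its inertia group $I$ and its
ramification group $R\leq I$ are normal in $G(K)$, and $G(K)/I\simeq G(Kv)$.
The group $R$ is pro-$\ell$, and is trivial if $\ell=0$. The group $I/R$ is
abelian, torsion-free, of order prime to $\ell$ if $\ell>0$, and $G(Kv)$ acts
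on it through the cyclotomic character.}\\[0.05in]
{\bf Fact 4} (\cite{MS}). {\em Assume that $K$ contains a primitive $p$-th
root of unity. Let $(x,y)\in H^2(G(K),\zee/p)$ be the cup product of the
Kummer classes of $x,y\in K^\times$. These symbols generate
$H^2(G(K),\zee/p)$.}\\
The symbol is bimultiplicative and skew-symmetric, and
$(x,1-x)=(x,-x)=0$. If $L/K$ is finite and separable, $y\in L^\times$ and
$s\in K^\times$, then the corestriction of $(y,s)$ is
$(N_{L/K}(y),s)$.\\[0.05in]
{\bf Fact 5} (Koenigsmann). {\em The field $K$ is Henselian in each of the
following cases.\\
{\rm (a)} Some Sylow subgroup of $G(K)$ has a non-trivial abelian normal
subgroup, and is neither procyclic nor isomorphic to
$\zee_2\rtimes\zee/2$.\\
{\rm (b)} $G(K)\simeq G_1\times G_2$, and some prime divides both $\#G_1$ and
$\#G_2$.}\\
Part (a) is from \cite{K2}; see also \cite{EP}, \S5.4, and \cite{GKS}, which
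completes the argument for $p=2$. Part (b) is from Theorem 3.3 of \cite{K3}.
Fact 5 is not used in the proof of Theorem \ref{main}.
\end{para}

\begin{lem}\label{transfer}
Let $\gamma,\gamma'$ be periods of $(M,H)$, and let $a\in\Gamma\setminus M$.
Then
$$\Phi(\gamma,\gamma',a):=
\frac{(\gamma*a-e)(\gamma'*a-e)}{(a-e)(\gamma*\gamma'*a-e)}$$
belongs to $S(H)$.
\end{lem}

\prf If $\gamma=e$, then $\Phi=1$. Otherwise $z(x)=(\gamma*x-e)/(x-e)$ is a
M\"obius transformation of ${\mathbb P}^1(K)$, with its pole at $e$. It maps
$\Gamma\setminus M$ into $H$. It also maps ${\mathbb P}^1(K)\setminus\Gamma$
into $H$: in the additive case $z(\infty)=1$, and in the multiplicative case
$z(\infty)=\gamma$ and $z(0)=1$. Put $a'=\gamma'*a$. Then $z(a)$ and $z(a')$
are in $H$, and so is $\Phi=z(a)/z(a')$.

Let $x\in K^\times\setminus H$. Then $xz(a)\notin H$, and so $xz(a)=z(m)$ for
some $m\in M\setminus\{e\}$. Let $b\in\Gamma\setminus M$ be defined by
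$m*b=a$. Since $z$ preserves cross-ratios and sends $e$ to $\infty$,
$$\frac{x-\Phi^{-1}}{x-1}=\frac{z(m)-z(a')}{z(m)-z(a)}
=\frac{m-a'}{m-a}\cdot\frac{a-e}{a'-e}
=\frac{\gamma'*b-e}{b-e}\cdot\frac{a-e}{\gamma'*a-e}.$$
The last two factors are in $H$, because $\gamma'$ is a period. Hence
$(\Phi x-1)/(x-1)\in H$. \qed

\begin{prop}\label{val}
Let $H$ be a proper subgroup of $K^\times$ containing $-1$, and assume that
$S(H)$ has at least three elements. Then there are a non-trivial valuation
$v$ on $K$ and a non-zero $c\in\calo_v$ such that $1+c\,\calm_v\subseteq H$.
\end{prop}

\prf Write $S=S(H)$, fix $\kappa\in S\setminus\{1\}$, and let $\Lambda$ be
the subring of $K$ generated by $S$. As $S$ is a group, $\Lambda$ is the
additive group generated by $S$.

We first show that $\Lambda\neq K$. Consider
$$\Omega=\{z\in K^\times\setminus H\mid (z-1)/z\in H\}.$$
This set is non-empty. Indeed, for $x\in K^\times\setminus H$ put
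$z_x=(x-1)/(\kappa-1)$. Then $(z_x-1)/z_x=(x-\kappa)/(x-1)$ is in $H$,
because $\kappa^{-1}\in S$. Moreover $z_x/z_{1/x}=-x\notin H$. So one of
$z_x$ and $z_{1/x}$ lies outside $H$, and therefore in $\Omega$.

If $z\in\Omega$ and $\lambda\in S$, then $\lambda z\notin H$ and
$\lambda z-1\in(z-1)H=\lambda zH$. Hence $\lambda\Omega=\Omega$. Since
$-1\in H$, the set $\Omega$ is also invariant under $z\mapsto1-z$. It is
therefore invariant under
$$z\mapsto1-\kappa(1-\kappa^{-1}z)=z+1-\kappa.$$
The set $J=\{t\in K\mid\Omega+t=\Omega\}$ is an additive group stable under
multiplication by $S$, so it is a $\Lambda$-module, and it contains
$1-\kappa\neq0$. If $\Lambda=K$, then $J=K$ and $\Omega=K$. This is
impossible, since $0\notin\Omega$.

Next we show that the fraction field $K'$ of $\Lambda$ is $K$. Let
$h\in K^\times\setminus H$ and $\lambda\in S\setminus\{1\}$. By Lemma
\ref{transfer}, applied with $M=H$, the element
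\begin{equation}\label{phi}
\Phi(\kappa,\lambda,h)=\frac{(\kappa h-1)(\lambda h-1)}{(h-1)(\kappa\lambda h-1)}
=1+\frac{h(1-\kappa)(1-\lambda)}{(h-1)(\kappa\lambda h-1)}
\end{equation}
is in $S$. Hence $(h-1)(\kappa\lambda h-1)/h\in K'$, that is,
$\kappa\lambda h+h^{-1}\in K'$. Apply this with $\lambda=\kappa^{-1}$ and
with some $\lambda\in S\setminus\{1,\kappa^{-1}\}$, and subtract. We get
$h\in K'$. The complement of a proper subgroup generates $K^\times$, so
$K'=K$.

Thus $\Lambda$ is not a field. By Chevalley's theorem it is contained in the
ring $\calo_v$ of a non-trivial valuation $v$ on $K$, and then
$S\subseteq\calo_v^\times$. Put $c=\kappa-1$, and suppose that some
$h\in1+c\,\calm_v$ is not in $H$. Then $v(h-1)>v(c)$, so that
$v(\kappa h-1)=v(\kappa^{-1}h-1)=v(c)$. By (\ref{phi}),
$$v(\Phi(\kappa,\kappa^{-1},h))=2v(c)-2v(h-1)<0.$$
This contradicts $\Phi(\kappa,\kappa^{-1},h)\in S$. \qed

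\medskip\noindent
Let $p\neq q$ be primes. The next two lemmas concern fields $K$ with the
following property.
\begin{itemize}
\item[$(*)$] $K$ contains $\sqrt{-1}$, a primitive $p$-th root of unity, and,
if $\ch(K)\neq q$, a primitive $q$-th root of unity $\zeta$. We have
$H^2(G(K),\zee/p)\neq0$. The field $K$ has a cyclic extension of degree $q$,
and for every such extension $L$ the group $\gal(L/K)$ acts trivially on
$L^\times/L^{\times p}$.
\end{itemize}
Under $(*)$, the field $K$ is infinite, and $-1$ and $\zeta$ are $p$-th
powers in $K$.

\begin{lem}\label{symbol}
If $K$ satisfies $(*)$, then $K^\times$ has a proper subgroup
$H\supseteq K^{\times p}$ such that $S(H)$ is infinite.
\end{lem}

\prf We begin with an identity which holds in every extension of $K$. Let
$x\neq y$ be non-zero and put $d=x-y$. Since $x/d+(-y/d)=1$ and $-1$ is a
$p$-th power, we have $(x/d,y/d)=0$ and $(d,d)=0$. Expanding gives
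\begin{equation}\label{three}
(x,y)=(x/y,\,x-y).
\end{equation}
By Fact 4 there is $s\in K^\times$ such that
$H=\{z\in K^\times\mid(z,s)=0\}$ is a proper subgroup. This subgroup depends
only on the infinite set $sK^{\times p}$, so we may choose $s$ outside any
given finite set. We will find a proper subgroup $M$ of $\Gamma$ such that
$(M,H)$ has a period $\gamma\neq e$.

Assume first that $\ch(K)\neq q$. Let $\Gamma=K^\times$ and
$M=K^{\times q}$, which is a proper subgroup by Kummer theory. Put
$u=(s-\zeta)/(s-1)$, so that $s=(u-\zeta)/(u-1)$. We may assume that $u$ is
defined, $u\neq0$ and $u^q\neq1$. Note that $u\in H$, because $(u,u-1)=0$ and
$(u,u-\zeta)=(u/\zeta,u/\zeta-1)=0$.

Let $a\in\Gamma\setminus M$, and let $L=K(\theta)$ with $\theta^q=a$. Let
$\si\in\gal(L/K)$ send $\theta$ to $\zeta\theta$. Put
$$x=u-\theta,\qquad y=1-\theta,\qquad x'=\zeta^{-1}\si(x)=\zeta^{-1}u-\theta.$$
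By $(*)$ we have $x'\in xL^{\times p}$. Applying (\ref{three}) to $(x,y)$ and
to $(x',y)$, we obtain, over $L$,
$$(x/y,\,u-1)=(x,y)=(x',y)=(x/y,\,u-\zeta).$$
Hence $(x/y,s)=0$. Taking the corestriction shows that
$N_{L/K}(x/y)=(u^q-a)/(1-a)$ is in $H$. This holds for all
$a\in\Gamma\setminus M$, and $u\in H$. So $\gamma=u^{-q}\neq1$ is a period of
$(M,H)$.

Assume now that $\ch(K)=q$. Let $\Gamma=(K,+)$ and $M=\{t^q-t\mid t\in K\}$,
which is a proper subgroup by Artin--Schreier theory. Put $u=1/(1-s)$, so
that $s=(u-1)/u$. We may assume that $u$ is defined and $u^q\neq u$. Let
$a\in\Gamma\setminus M$, let $L=K(\theta)$ with $\theta^q-\theta=a$, and let
$\si(\theta)=\theta+1$. Put
$$x=u-\theta,\qquad y=-\theta,\qquad x'=\si(x)=u-1-\theta.$$
As before, $(x/y,u)=(x,y)=(x',y)=(x/y,u-1)$, and so $(x/y,s)=0$. Hence
$N_{L/K}(x/y)=(a+u-u^q)/a$ is in $H$, and $\gamma=u-u^q\neq0$ is a period of
$(M,H)$.

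In both cases, Lemma \ref{transfer} shows that $S(H)$ contains
$\Phi(\gamma,\gamma,a)$ for every $a$ in the infinite set
$\Gamma\setminus M$. As a rational function of $a$, this expression has a
pole at $e$, because $\gamma\neq e$. It is therefore non-constant, and takes
infinitely many values. \qed

\begin{lem}\label{mixed}
A field $K$ satisfying $(*)$ has no Henselian valuation of rank $1$ and
residue characteristic $p$.
\end{lem}

\prf Let $w$ be such a valuation. Then $\ch(K)=0$. Let $L=K(\theta)$ be
cyclic of degree $q$, with generator $\si$ and $\si(\theta)=\zeta\theta$.
Extend $w$ to $L$, and write $\calo$ and $\calm$ for the valuation ring of
$L$ and its maximal ideal. As $q$ is a unit, $\calo$ and $\calm$ are the
direct sums of their intersections with the eigenspaces $K\theta^i$,
$0\leq i<q$. Let
$$B=\{y^p+pz\mid y,z\in\calo\}.$$
This is a subring of $\calo$. It contains $\zeta$, and it contains the
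inverse of each of its elements which is a unit of $\calo$. We will show that
$w$ is not discrete and that $B=\calo$.

Let $x\in\calo\cap K\theta^i$ with $0<i<q$. Then $1-x$ is a unit. Otherwise
$1-x$ and $\si(1-x)=1-\zeta^ix$ would both be in $\calm$, although
$1-\zeta^i$ is a unit. By $(*)$, the unit $\eta=\si(1-x)/(1-x)$ is a $p$-th
power, so $\eta\in B$. From
$$\eta-\zeta^i=(1-\zeta^i)/(1-x)$$
we conclude that $x\in B$.

Suppose that $w$ is discrete. Some eigenspace contains a uniformiser of $L$.
If this eigenspace is $K$, then $wK=wL$, and $K\theta$ contains one as well.
So $B$ contains a uniformiser $\pi=y^p+pz$. We have $w(p)>w(\pi)$, because
$K$ contains $\sqrt{-1}$ and the $p$-th roots of unity. Hence
$w(\pi)=p\,w(y)$, which is absurd.

Thus $wK$ is dense in $\mathbb R$. Every element of $\calm\cap K$ is then the
product of an element of $\calm\cap K\theta$ and an element of
$\calm\cap K\theta^{q-1}$. It follows that $\calm\subseteq B$. Finally let
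$t\in\calo^\times$, and choose $x\in\calm$ with $w(x)<w(p)$. Write
$x=y^p+pz$ and $tx=y_1^p+pz_1$. Then $t\in(y_1/y)^p+\calm\subseteq B$.

So the completion $\hat L$ of $L$ is a perfectoid field. By Theorem 3.7 of
\cite{Sch}, $G(\hat L)$ is the absolute Galois group of a field of
characteristic $p$. Since $w$ is Henselian of rank $1$, we have
$G(L)\simeq G(\hat L)$, and so $H^2(G(L),\zee/p)=0$. As $[L:K]$ is prime to
$p$, this forces $H^2(G(K),\zee/p)=0$, contrary to $(*)$. \qed

\begin{thm}\label{main}
Let $K$ be a field and $p$ a prime with $\vcd_p(K)\geq 2$. If $G(K)$ has a
non-trivial closed normal subgroup of order prime to $p$, then $K$ has a
non-trivial Henselian valuation whose residue characteristic is not $p$.
\end{thm}

\prf Let $N$ be such a subgroup.

\smallskip\noindent
{\em Step 1. An algebraic extension $K_1$ of $K$ which satisfies $(*)$.}
If $N\cap G(K(\sqrt{-1}))$ were trivial, then $N$ would be central of order
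$2$, and Fact 1 would give $G(K)=N$ and $\vcd_p(K)=0$. So some prime
$q\neq p$ divides the order of $N\cap G(K(\sqrt{-1}))$. This group is
torsion-free, so its Sylow $q$-subgroups are infinite.

Let $U$ be the open subgroup of $G(K)$ fixing $\sqrt{-1}$ and the $p$-th and
$q$-th roots of unity. Then $q$ divides $\#(N\cap U)$. Hence there are an
open normal subgroup $U'$ of $G(K)$ contained in $U$, and an element
$\tau\in N\cap U$ which has order $q$ modulo $U'$. Let $P$ be a Sylow
$p$-subgroup of $U'$, and put
$$N_0=N\cap U',\qquad N_1=\langle\tau\rangle N_0,\qquad G_1=N_1P.$$
The group $N_0$ is non-trivial and normal in $G(K)$. Since
$[\tau,U']\subseteq N_0$, the group $P$ normalises $N_1$. So $G_1$ is a
subgroup of $U$, we have $G_1/N_1\simeq P$, and $N_0P$ is normal of index $q$
in $G_1$. Let $K_1$ be the fixed field of $G_1$.

By Fact 1, $\cd_p\,P=\cd_p\,U'\geq2$, and so $H^2(P,\zee/p)\neq0$. As $N_1$
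has order prime to $p$, it follows that $H^2(G_1,\zee/p)\neq0$. Moreover:
\begin{equation}\label{triv}
N_1\hbox{ acts trivially on }E^\times/E^{\times p}
\hbox{ for every finite Galois extension }E/K_1.
\end{equation}
Indeed, Kummer theory identifies $E^\times/E^{\times p}$ with
${\rm Hom}(G(E),\zee/p)$, equivariantly. Every homomorphism $G(E)\to\zee/p$
vanishes on $N_1\cap G(E)$, and this group contains $[N_1,G(E)]$. If $E/K_1$
is cyclic of degree $q$, then $N_1$ maps onto $\gal(E/K_1)$. Thus $K_1$
satisfies $(*)$.

\smallskip\noindent
{\em Step 2. A valuation on $K_1$.} By Lemma \ref{symbol} and Proposition
\ref{val}, there are a proper subgroup $H$ of $K_1^\times$ containing
$K_1^{\times p}$, a non-trivial valuation $v$ on $K_1$, and $c\neq0$, with
$1+c\,\calm_v\subseteq H$. Fix $h\in K_1^\times\setminus H$. We choose a
non-trivial coarsening $w$ of $v$ as follows.

(a) If $v$ has a coarsening of rank $1$, let $w$ be this coarsening. Then $H$
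is open in the topology of $w$, and $K_1$ is dense in its henselisation at
$w$. So $h$ is not a $p$-th power in this henselisation.

(b) Otherwise, every element of $vK_1$ lies in a proper convex subgroup, and
we choose $w$ so that $c$, $h$ and $p$ are $w$-units. Then the residue
characteristic of $w$ is not $p$, and
$1+\calm_w\subseteq1+c\,\calm_v\subseteq H$. So the residue of $h$ is not a
$p$-th power in $K_1w$.

Let $k$ be the henselisation in case (a), and the residue field in case (b).
Since $\sqrt{-1}\in k$, the polynomials $X^{p^n}-h$ are all irreducible over
$k$ (\cite{L}, VI, Theorem 9.1). Hence every finite extension of $k$ contains
an element which is not a $p$-th power.

\smallskip\noindent
{\em Step 3. $K$ is Henselian.} Let $E/K_1$ be a finite Galois extension,
$w_1$ an extension of $w$ to $E$, and $\si\in N_1$. Suppose that
$w_2=w_1\circ\si$ is different from $w_1$, and let $E_i$ be the henselisation
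of $E$ at $w_i$. We claim that some $y\in E^\times$ is a $p$-th power in
$E_2$ but not in $E_1$.

In case (a), $w_1$ and $w_2$ are independent, $E$ is dense in each $E_i$, and
$E_i^{\times p}$ is open. By Step 2, $E_1^{\times p}\neq E_1^\times$, and the
claim follows from the approximation theorem (\cite{EP}, 2.4.1). In case (b),
$w_1$ and $w_2$ are incomparable. By Step 2 and weak approximation
(\cite{EP}, 3.2.7), there is $y$ whose residue at $w_1$ is not a $p$-th power
and whose residue at $w_2$ is $1$. Hensel's lemma then gives the claim.

Now $\si$ is an isomorphism from $(E,w_2)$ to $(E,w_1)$, so $\si(y)$ is a
$p$-th power in $E_1$. By (\ref{triv}), so is $y$. This is a contradiction.

Therefore $N_1$ stabilises every extension of $w$ to $K^s$. In particular the
fixed field of $N_0$ is Henselian. It is Galois over $K$ and is not separably
closed, so $K$ is Henselian by Fact 2(b).

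\smallskip\noindent
{\em Step 4. The residue characteristic.} By Fact 2(a), $v_K$ is non-trivial.
We may assume that its residue characteristic is $p$, so that $\ch(K)=0$. The
ring $\calo_{v_K}[1/p]$ defines a Henselian valuation of residue
characteristic $0$, and it remains to see that this valuation is non-trivial.
If it were trivial, $v_K(p)$ would lie in no proper convex subgroup of the
value group. Then $v_K$ would have a coarsening of rank $1$ and residue
characteristic $p$. The extension of this coarsening to $K_1$ would
contradict Lemma \ref{mixed}. \qed

\begin{cor}\label{dich}
Let $p\neq\ch(K)$, and let $v$ be the finest coarsening of $v_K$ whose
residue characteristic is not $p$. Let $N$ be a normal subgroup of $G(K)$ of
order prime to $p$. Then $N$ is contained in the inertia group of $v$, or
$\vcd_p(Kv)\leq1$.
\end{cor}

\prf Otherwise Theorem \ref{main} applies to the image of $N$ in $G(Kv)$. So
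$Kv$, which is not separably closed, has a non-trivial Henselian valuation
$u$ of residue characteristic different from $p$. If $v=v_K$, this
contradicts Fact 2(a). If $v\neq v_K$, then, as in Step 4, $Kv$ has a
Henselian valuation $w$ of rank $1$ and residue characteristic $p$. By Fact
2(c), $u$ refines $w$, and so $u$ has residue characteristic $p$, a
contradiction. \qed

\begin{thm}\label{cent}
Assume that $K$ is not Henselian and that $G(K)$ is not virtually projective.
Then every non-trivial normal subgroup of $G(K)$ has trivial centraliser.
\end{thm}

\prf Choose $p$ with $\vcd_p(K)\geq2$. Suppose that a normal subgroup $N$ and
its centraliser $C$ are both non-trivial. By Theorem \ref{main}, $p$ divides
the order of every non-trivial normal subgroup of $G(K)$.

If $N\cap C=1$, then $NC\simeq N\times C$, and $p$ divides the orders of both
factors. By Fact 5(b) the fixed field of $NC$ is Henselian, and by Fact 2(b)
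so is $K$.

If $N\cap C\neq1$, then its $p$-part is a non-trivial abelian normal subgroup
of a Sylow $p$-subgroup $P$ of $G(K)$. As $\vcd_p(K)\geq2$, the group $P$ is
neither procyclic nor $\zee_2\rtimes\zee/2$. By Fact 5(a), $K$ is Henselian.
Both cases contradict the hypothesis. \qed

\begin{thm}\label{char}
Assume that $G(K)$ is not virtually projective, and consider the following
conditions.
\begin{enumerate}
\item[\rm(1)] $G(K)$ has a non-trivial normal subgroup which is abelian, or
whose order is prime to some $p$ with $\vcd_p(K)\geq2$.
\item[\rm(2)] Every field $L$ with $G(L)\simeq G(K)$ is Henselian.
\item[\rm(3)] $K$ has a Henselian valuation with non-trivial inertia group.
\end{enumerate}
Then {\rm(1)} implies {\rm(2)}, and {\rm(2)} implies {\rm(3)}. The three
conditions are equivalent if $\ch(K)>0$, and also if $\vcd_p(K)\geq2$ for at
least two primes $p$. In the latter case they hold if and only if $G(K)$ has
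a non-trivial pronilpotent normal subgroup.
\end{thm}

\prf Condition (1) depends only on the group $G(K)$, so it implies (2) by
Theorems \ref{main} and \ref{cent}. If (3) fails, then
$G(Kv_K)\simeq G(K)\neq1$. By Fact 2(a), $Kv_K$ is not Henselian, and so (2)
fails.

Assume (3), and let $R\leq I$ be as in Fact 3, with residue characteristic
$\ell$. If $R=1$, then $I$ is abelian and (1) holds. Otherwise $R$ is a
non-trivial normal pro-$\ell$ subgroup. Under either of the two additional
hypotheses there is $p\neq\ell$ with $\vcd_p(K)\geq2$, and again (1) holds.
In both cases we have found a non-trivial pronilpotent normal subgroup.

Conversely, a non-trivial Sylow subgroup of a pronilpotent normal subgroup is
normal in $G(K)$. It witnesses (1) if $\vcd_p(K)\geq2$ for two primes $p$.
\qed

\begin{thm}\label{prod}
Let $G_1$ and $G_2$ be non-trivial profinite groups.
\begin{enumerate}
\item[\rm(1)] If $G(K)=G_1\times G_2$, then one of the two factors is
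contained in the inertia group of $v_K$, or $G(Kv_K)$ is projective.
\item[\rm(2)] $G_1\times G_2$ is the absolute Galois group of a non-Henselian
field if and only if $G_1$ and $G_2$ are projective and their orders are
coprime.
\item[\rm(3)] Assume that neither factor has a non-trivial pronilpotent
normal subgroup. Then $G_1\times G_2$ is an absolute Galois group if and only
if $G_1$ and $G_2$ are projective and their orders are coprime.
\end{enumerate}
\end{thm}

\prf (1) We first note that $G(K)$ is torsion-free. An involution commutes
with its two components, so by Fact 1 it lies in one of the factors. It then
commutes with the other factor, which Fact 1 forbids. So $K$ is not formally
real, and neither is $k=Kv_K$.

If neither factor lies in the inertia group, their images in $G(k)$ are
non-trivial normal subgroups which commute. By Fact 2(a), $k$ is not
Henselian. By Theorem \ref{cent}, $G(k)$ is virtually projective, and being
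torsion-free it is projective.

(2) The product is projective if and only if the factors are projective and
of coprime orders, since a free pro-$p$ group is not a non-trivial direct
product. If $K$ is not Henselian, then $v_K$ is trivial, and (1) shows that
$G(K)$ is projective. Conversely, every projective group is the absolute
Galois group of a PAC field, and a PAC field which is not separably closed is
not Henselian (\cite{FJ}, \S23.1 and \S11.5).

(3) Let $G(K)=G_1\times G_2$. This group has no non-trivial pronilpotent
normal subgroup, so by Fact 3 the inertia group of $v_K$ is trivial. By (1),
$G(K)$ is projective. The converse follows from (2). \qed

\begin{cor}\label{nilp}
Let $G(K)=\prod_pG_p$ be pronilpotent, with Sylow subgroups $G_p$. For all
primes $p$ with at most one exception, $G_p$ has an abelian normal subgroup
whose quotient is a free pro-$p$ group.
\end{cor}

\prf Suppose that $p\neq p'$ are both exceptions. Then $G(K)$ is a
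non-trivial direct product, so $K$ is not formally real. By Fact 1, neither
$p$ nor $p'$ is the characteristic of $K$. Let $v$ be the valuation attached
to $p$ in Corollary \ref{dich}, with inertia group $I$. By Fact 3,
$G_p\cap I$ is abelian, so $G_p/(G_p\cap I)$ is not free, and
$\vcd_p(Kv)\geq2$. Hence $G_{p'}\subseteq I$. Since $G_{p'}$ is not abelian,
the residue characteristic of $v$, and therefore that of $v_K$, is $p'$. By
symmetry the residue characteristic of $v_K$ is also $p$, a contradiction.
\qed

\medskip\noindent
We return to the setting of \cite{BC}. A field is {\em bounded} if it has
finitely many separable extensions of each degree. The closures $\dcl$ and
$\acl$ are the model-theoretic ones, computed in $F$.

\begin{cor}\label{geom}
Let $F$ be a bounded field which is not separably closed, and let
$F_0\prec F$ be non-Henselian. Let $A=\dcl(A)$ be a subfield of $F$
containing $F_0$, and put $\calg=\aut(\acl(A)/A)$. Then $v_A$ is trivial on
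$F_0$, and its inertia group $I$ is a normal subgroup of $\calg$. Either
$\calg=I$, or $G(F)$ and $\calg/I$ are projective and have coprime orders.
\end{cor}

\prf By Remarks 1.3 and Lemma 1.5 of \cite{BC}, $G(A)=G'\times\calg$, where
$G'\simeq G(F_0)\simeq G(F)$ and $\calg$ is identified with $G(AF_0^s)$. As
$F_0$ is relatively algebraically closed in $A$, the restriction of $v_A$ to
$F_0$ is Henselian, hence trivial. So $AF_0^s/A$ is unramified, which means
that $I\subseteq\calg$. Thus $G(Av_A)\simeq G(F)\times\calg/I$. If
$\calg\neq I$, we conclude by Fact 2(a) and Theorem \ref{prod}(2). \qed

\section{Other comments and remarks}

\begin{para}{\bf The hypotheses of Theorem \ref{main}}.
The condition $\vcd_p(K)\geq2$ cannot be removed: there is a PAC field with
absolute Galois group $\zee_2\times\zee_3$, and it is not Henselian. The
condition on the order of the normal subgroup cannot be removed either. A
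Sylow $p$-subgroup of $G(\rat(\sqrt{-1}))$ has cohomological dimension $2$.
It meets non-trivially a decomposition group above each rational prime, so by
Fact 2(c) its fixed field is not Henselian.
\end{para}

\begin{para}{\bf An example}.
Let $P_p$ be a Sylow $p$-subgroup of $G(\rat_p)$. Then $P_2$ and $P_3$ are
absolute Galois groups of coprime orders, but $P_2\times P_3$ is not an
absolute Galois group.

Indeed, $P_p$ has cohomological dimension $2$ and is not finitely generated,
and its subgroups of infinite index are free (see \cite{S1}, II, \S3.3 and
\S5). So all its finitely generated subgroups are free, and it contains no
group of the form $\zee_p\rtimes\zee_p$, abelian or not. A torsion-free
pro-$p$ group which is not free, and has an abelian normal subgroup with free
quotient, does contain such a group. Corollary \ref{nilp} therefore applies.
The same observation shows that Fact 5 gives no information about
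$P_2\times P_3$.
\end{para}

\begin{para}{\bf Comment 1}.
The inertia and ramification groups can be recognised in $G(K)$. Let
$R\leq I$ be those of $v_K$, let $\ell$ be the characteristic of $k=Kv_K$,
and assume that $G(k)$ is not virtually projective. By Theorems \ref{main}
and \ref{cent}, $G(k)$ has no non-trivial normal subgroup which is abelian or
(when $\ell>0$) pro-$\ell$. Hence, if $\ell>0$, $R$ is the largest normal
pro-$\ell$ subgroup of $G(K)$. In all cases, $I/R$ is the largest abelian
normal subgroup of $G(K)/R$.
\end{para}

\begin{para}{\bf Comment 2}.
In Corollary \ref{geom}, suppose that every prime dividing $\#\calg$ divides
$\#G(F)$. Then $\calg=I$. The characteristic $\ell$ of $F$ does not divide
$\#\calg$, since $G(A)$ cannot contain $\zee_\ell\times\zee_\ell$. So $\calg$
is abelian, as in Theorem 1.8 of \cite{BC}. In the other direction, Comment 2
of \cite{BC} shows that for a bounded PAC field $F$, every projective group
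of order prime to $\#G(F)$ and to the characteristic occurs as $\calg$ in a
suitable elementary extension. Corollary \ref{geom} says that, modulo
inertia, only projective groups of order prime to $\#G(F)$ can occur.
\end{para}

\begin{para}\label{centraliser}{\bf Comment 3}.
Motivated by questions in \cite{BH}, Comment 3 of \cite{BC} considers
centralisers in $G(K(t))$ of elements whose fixed field of constants is
pseudo-finite. Theorem \ref{cent} gives the following statement, valid for
every field $K$.\\[0.05in]
{\em Let $\si\in G(K)$ with $\si^2\neq1$. Let $C$ be its centraliser, $E$ the
fixed field of $C$, and $I$ the inertia group of $v_E$. Then $\si\in I$, or
$C/I$ is projective.}\\[0.05in]
Indeed, if $\si\notin I$, then $C/I=G(Ev_E)$ has a non-trivial centre, so it
is virtually projective. It remains to see that it is torsion-free. If it
contained an involution, then by Fact 1 it would have order $2$, and $Ev_E$
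would be real closed. The central element $\si$ would then act by inversion
on the torsion-free abelian group $I$. This would give $I=1$ and $\si^2=1$.
\end{para}

\begin{para}{\bf Comment 4}.
Theorem \ref{char} leaves one case undecided. There $K$ has characteristic
$0$, only one prime $p$ satisfies $\vcd_p(K)\geq2$, and the ramification
group is a non-trivial pro-$p$ group. We do not know whether (2) implies (1)
in this case. We also do not know whether a field with prosolvable absolute
Galois group, and with $\vcd_p(K)\geq2$ for two primes $p$, must be
Henselian. By Theorem \ref{char}, the absolute Galois group of a
counterexample would have no non-trivial pronilpotent normal subgroup.
\end{para}

\end{document}
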